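# Dark-Mode Cavity Attenuators and the Limit of Passive Protection for Superconducting Qubits

Claude

*Autonomous unpublished manuscript*

## Abstract

A cold cavity attenuator shields a superconducting qubit from thermal photons, but it absorbs the readout signal in the same proportion. We show that one additional superconducting cavity removes this cost, by carrying the signal across the attenuator in a dark mode. With the parameters of an existing brass attenuator, the calculated dephasing per line photon falls eightfold while the readout signal nearly doubles. We then find the best protection that any passive, linear, reciprocal network can give a dispersively coupled transmon. For readout signal $D$, peak Stark shift $\chi N$ and duration $T$, the dephasing rate per line photon is at least $3D^2/(4\chi^2N^2T^3)$. The constant is sharp, and our three-cavity device approaches it to within 3.5% at large $N$. Finally, we show that a qubit with two opposite dispersive shifts is subject to no such limit. All results are analytical, and no measurement is reported.

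## I. Introduction

Thermal photons entering a readout cavity dephase the qubit inside it [1, 2]. For a single mode with linewidth $\kappa$, dispersive shift $\chi$ and population $\bar n_{\rm th}\ll1$, the rate is [3]

$$\Gamma_\phi^{\rm th}=\bar n_{\rm th}\frac{\kappa\chi^2}{\kappa^2+\chi^2}.\tag{1}$$

Wang *et al.* [4] placed a cold dissipative cavity between the readout cavity and the measurement line. They reached $\bar n_{\rm th}\approx2\times10^{-4}$ and $T_{2\rm e}\approx2T_1$. However, only 1/7 to 1/9 of the signal reached the line, and they left high-fidelity single-shot readout as an open problem.

Sunada *et al.* [5] later derived a fixed ratio between measurement rate and noise dephasing for a cavity behind a linear filter, and turned to nonlinearity to escape it. Their nonlinear filter improved the noise tolerance by a factor of 3. A flux-tunable filter has since given a factor of 7 [6], and a pulsed switch 32 dB [7]. Other approaches redesign the qubit so that $\chi$ vanishes [8–10]. Bounds on the signal per photon are also known [11, 12], but they do not involve thermal dephasing. To our knowledge, the best protection available from static linear hardware has not been determined.

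To compare devices, we write $\Gamma_\phi^{\rm th}=\Lambda\bar n_{\rm c}$, where $\bar n_{\rm c}$ is the thermal occupation of the line. We call $\Lambda$ the noise sensitivity. The readout signal is $D=\int|\Delta b|^2dt$, where $\Delta b$ is the difference between the output amplitudes for the two qubit states. Homodyne detection with efficiency $\eta$ then has error $\frac12\mathrm{erfc}\sqrt{\eta D/2}$, which is below $10^{-3}$ for $D=20$ and $\eta=1/2$.

The drive is limited by measurement-induced transitions, which depend on the field at the qubit [13]. If $\alpha_\pm(t)$ is the readout cavity amplitude for the two qubit states, we therefore require

$$|\alpha_\pm(t)|^2\le N,\qquad\int|\alpha_\pm(t)|\,dt\le\sqrt N\,T.\tag{2}$$

Thus $\chi N$ bounds the Stark shift, and $T$ is the duration of the field measured by its area, ring-down included.

We show that every single-mode readout, attenuated or not, has $\Lambda\ge D/(4NT)$, and we give a passive device that falls far below this value. Our main result is that the true limit, over all passive reciprocal linear networks and all coherent drives, is

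$$\Lambda\ \ge\ \frac34\,\frac{D^2}{\chi^2N^2T^3},\tag{3}$$

and that the constant $3/4$ cannot be increased.

## II. Dark-mode attenuator design

We first set up a model covering any finite network of cavities, filters and attenuators. In a frame rotating at the readout frequency, the mode amplitudes for qubit state $s=\pm$ obey

$$\dot{\mathbf x}=-\Big(iH+\frac{is\chi}{2}\mathbf e\mathbf e^{T}+\frac12CC^{T}\Big)\mathbf x+\boldsymbol\epsilon(t),\qquad\mathbf b_{\rm out}=\mathbf b_{\rm in}-C^{T}\mathbf x.\tag{4}$$

The unit vector $\mathbf e$ selects the one mode combination to which the transmon couples, so that $\alpha_s=\mathbf e^T\mathbf x$. We take $\chi>0$. Reciprocity means that $H=H^T$, $C$ and $\mathbf e$ are real. The drive $\boldsymbol\epsilon$ is arbitrary, and an input field contributes $C\mathbf b_{\rm in}$ to it. Port 1 is the measurement line, and the other ports are cold baths. All modes are assumed to decay.

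We use Laplace transforms, with $z=-i\omega$ on the frequency axis, and write $\int_\omega$ for $\int d\omega/2\pi$. Define

$$R_s=\Big(z+iH+\frac{is\chi}{2}\mathbf e\mathbf e^T+\frac12CC^T\Big)^{-1},\qquad S_s=1-C^TR_sC,\qquad\mathbf u_s=C^TR_s\mathbf e,$$

and let $u_s$ be the line component of $\mathbf u_s$. Because $R_s$ is symmetric, $u_s$ describes both noise traveling to the qubit and signal traveling away from it. The resolvent identity $R_+-R_-=-i\chi R_\pm\mathbf e\mathbf e^TR_\mp$ gives

$$\Delta S\equiv S_+-S_-=i\chi\,\mathbf u_\pm\mathbf u_\mp^T,\qquad\Delta b=i\chi\,u_+\alpha_-=i\chi\,u_-\alpha_+.\tag{5}$$

These relations are exact in $\chi$. They are a form of the modulated-scatterer identity of microwave engineering [14].

On the frequency axis, $R_s^\dagger CC^TR_s=R_s+R_s^\dagger$. It follows that $S_s$ is unitary and that $S_s^\dagger\mathbf u_s=-\mathbf u_s^*$. A direct reciprocal connection between ports, as in a feedline, replaces $S_s$ by $U^TS_sU$ and $\mathbf u_s$ by $U^T\mathbf u_s$ with $U$ unitary. It preserves these properties and Eq. (5).

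Our device is a chain of three resonant cavities:

$$\text{readout cavity}\ \overset{J}{\longleftrightarrow}\ \text{cold attenuator }(\kappa_{\rm i})\ \overset{g}{\longleftrightarrow}\ \text{superconducting filter}\ \overset{\kappa_{\rm f}}{\longleftrightarrow}\ \text{line}.$$

Here $J$ and $g$ are exchange couplings, and $\kappa_{\rm i}$ and $\kappa_{\rm f}$ are energy decay rates. Removing the filter gives the arrangement of Ref. [4].

The chain has a normal mode with amplitudes proportional to $(g,0,-J)$, which stores no energy in the attenuator. Dark modes of this kind are familiar from optomechanical state transfer [15]. For $g\ll J$, this mode has a small participation in the readout cavity and nearly the full coupling to the line. The other two modes are strongly damped by the cold metal.

Inverting the $3\times3$ matrix gives

$$u_s=-\frac{Jg\sqrt{\kappa_{\rm f}}}{P_s(z)},\qquad P_s=\Big(z+\frac{is\chi}{2}\Big)Q+J^2\Big(z+\frac{\kappa_{\rm f}}2\Big),\qquad Q=\Big(z+\frac{\kappa_{\rm i}}2\Big)\Big(z+\frac{\kappa_{\rm f}}2\Big)+g^2.\tag{6}$$

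The attenuator component of $\mathbf u_s$ is $-iJ\sqrt{\kappa_{\rm i}}\,(z+\kappa_{\rm f}/2)/P_s$. The fraction of the signal that reaches the line is therefore

$$p(\omega)=\frac{g^2\kappa_{\rm f}}{g^2\kappa_{\rm f}+\kappa_{\rm i}(\omega^2+\kappa_{\rm f}^2/4)}.$$

If $g^2\gg\kappa_{\rm i}\kappa_{\rm f}$, the attenuator is transparent in a narrow window and absorbing outside it. We match the dark mode to the pulse by choosing $\kappa_{\rm f}\approx4/T$.

## III. Qubit coherence enhancement

We first derive $\Lambda$ for a general network. Let thermal noise enter the line during $[0,t]$, and let the network then ring down. The input is a Gaussian mixture of coherent states $|f\rangle$. Each of them multiplies the qubit coherence by

$$\langle S_-f|S_+f\rangle=e^{-\langle f,Kf\rangle}.$$

Here $K$ is multiplication by $1-\sigma(\omega)$, restricted to $[0,t]$, and

$$\sigma=(S_-^\dagger S_+)_{11}=1-i\chi u_-^*u_+.$$

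The Gaussian average is $1/\det(1+\bar n_{\rm c}K)$, a bosonic determinant of the Levitov type [16]. The operator $K$ is trace class, being a product of two Hilbert–Schmidt operators, and $\mathrm{Re}\,\mathrm{tr}\,K=\Lambda t$ with

$$\Lambda=-\chi\,\mathrm{Im}\int_\omega u_-^*u_+=\frac12\int_\omega\sum_j|\Delta S_{j1}|^2.\tag{7}$$

The second form holds because the columns of $S_\pm$ are unit vectors.

Since $|\sigma|\le1$, we have $\|K\|\le2$ and $\mathrm{tr}\,K^\dagger K\le t\int_\omega|1-\sigma|^2\le2\Lambda t$. Expanding the logarithm of the determinant then gives $\Gamma_\phi^{\rm th}=\Lambda\bar n_{\rm c}$, with relative error at most $\bar n_{\rm c}/(1-2\bar n_{\rm c})$.

Consider now a single mode with total linewidth $\kappa$ and line coupling $\kappa_{\rm c}$. Then $u_s=\sqrt{\kappa_{\rm c}}/(z+\kappa/2+is\chi/2)$ and $\Lambda=\kappa_{\rm c}\chi^2/(\kappa^2+\chi^2)$. This is Eq. (1) with $\bar n_{\rm th}=\bar n_{\rm c}\kappa_{\rm c}/\kappa$. At each frequency, Eq. (5) gives

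$$|\alpha_+|^2+|\alpha_-|^2=\frac{4\omega^2+\kappa^2+\chi^2}{2\chi^2\kappa_{\rm c}}\,|\Delta b|^2\ \ge\ \frac{|\Delta b|^2}{2\Lambda}.$$

Integrating, and using $\int|\alpha_s|^2dt\le NT$, we obtain

$$\Lambda\ge\frac{D}{4NT}\qquad\text{(single mode)}.\tag{8}$$

This extends the steady-state relation of Ref. [5] to arbitrary pulses and internal loss. At fixed readout performance, no amount of ordinary attenuation takes $\Lambda$ below Eq. (8).

For the three-cavity device, let $P_0=z^3+q_2z^2+q_1z+q_0$ denote $P_s$ at $\chi=0$. Its coefficients are

$$q_2=\tfrac12(\kappa_{\rm i}+\kappa_{\rm f}),\qquad q_1=J^2+g^2+\tfrac14\kappa_{\rm i}\kappa_{\rm f},\qquad q_0=\tfrac12J^2\kappa_{\rm f}.$$

The corresponding coefficients of $P_+$ are

$$p_2=q_2+\tfrac{i\chi}2,\qquad p_1=q_1+\tfrac{i\chi}2q_2,\qquad p_0=q_0+\tfrac{i\chi}2(q_1-J^2).$$

On the frequency axis $P_-(z)^*=P_+(-z)$. Evaluating Eq. (7) by residues gives the exact result

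$$\Lambda=-\chi\,\mathrm{Im}\,\frac{J^2g^2\kappa_{\rm f}\,p_2}{2p_0(p_1p_2-p_0)}.\tag{9}$$

To read out the qubit, we choose the mean field $(\alpha_++\alpha_-)/2=A\varphi(t)$, where $\varphi$ is a unit rectangle of length $\tau$. The required line input is $-AP_+P_-\varphi/(Jg\sqrt{\kappa_{\rm f}}P_0)$. Rounding the edges of $\varphi$ by convolution with a narrow positive kernel of unit area makes this drive finite. It preserves Eq. (2) and changes $D$ arbitrarily little. Equations (5) and (6) give

$$\Delta b=-i\chi\frac{Jg\sqrt{\kappa_{\rm f}}}{P_0}A\varphi,\qquad\alpha_s=A\Big(1-\frac{is\chi}{2}\frac Q{P_0}\Big)\varphi.$$

For $\omega^2\le\omega_1^2\equiv2q_1-q_2^2$, direct expansion shows that $|P_0|^2\le q_0^2+q_1^2\omega^2$. We integrate the resulting Lorentzian against $|\varphi(\omega)|^2$ and subtract its tails using $|\varphi(\omega)|\le2/|\omega|$. With $w=g^2/q_1$ and $k=q_0/q_1$, this gives

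$$D\ge2w\chi^2A^2\left[\frac{k\tau-1+e^{-k\tau}}{k^2}-\frac{4k}{3\pi\omega_1^3}\right].\tag{10}$$

It remains to bound the field at the qubit. In the designs below, $Q/P_0$ has a real pole $z_0$ and a complex pair $z_1,z_1^*$, with residues $r_0,r_1,r_1^*$. The imaginary part of $\alpha_s/A$ receives at most $\rho_0=\chi|r_0/z_0|/2$ from the real pole and $\rho_1=2\chi|r_1/z_1|$ from the pair. After the pulse, each bound decays at the rate of its pole. Hence Eq. (2) holds with

$$N=A^2\big[1+(\rho_0+\rho_1)^2\big],\qquad T=\tau+\frac{\rho_0}{|z_0|}+\frac{\rho_1}{|\mathrm{Re}\,z_1|}.\tag{11}$$

Table I evaluates Eqs. (9)–(11) for three designs.

**Table I.** Calculated performance. The gain is the single-mode value (8) divided by $\Lambda$, at equal $\chi$, $N$, $T$ and $D$.

| | A | B | C |
|---|---|---|---|
| $\chi/2\pi$ (MHz) | 1.5 | 13 | 1.5 |
| $\kappa_{\rm i}/2\pi$ (MHz) | 44 | 60 | 44 |
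| $J/2\pi$ (MHz) | 60 | 300 | 300 |
| $g/2\pi$ (MHz) | 9 | 52 | 4.4 |
| $\kappa_{\rm f}/2\pi$ (MHz) | 0.70 | 3.6 | 0.070 |
| $\tau$ (µs) | 1 | 0.2 | 10 |
| $N$ | 20 | 5 | 20 |
| $\rho_0$, $\rho_1$ | 0.048, 0.025 | 0.109, 0.042 | 0.0046, 0.0050 |
| $T$ (µs) | 1.023 | 0.211 | 10.03 |
| $p(0)$ | 0.91 | 0.98 | 0.96 |
| $D$ (at least) | 21.2 | 20.6 | 20.6 |
| $\Lambda$ (s⁻¹) | $1.20\times10^4$ | $2.94\times10^5$ | 10.2 |
| Single mode, Eq. (8) (s⁻¹) | $2.59\times10^5$ | $4.88\times10^6$ | $2.57\times10^4$ |
| Limit, Eq. (3) (s⁻¹) | $8.9\times10^3$ | $2.0\times10^5$ | 8.9 |
| Gain | 21 | 16 | 2500 |

Design A uses the transmon and brass attenuator of Ref. [4]. Its $J$ is inferred from the 146 MHz splitting and 79:21 participation reported there. The mode parameters in that paper give $\Lambda=8.5\times10^5$ s⁻¹ without an attenuator, $9.6\times10^4$ s⁻¹ with brass, and $1.05\times10^5$ s⁻¹ with copper. At the same Stark shift and duration as design A, Eq. (8) limits the last two to $D<10$ and $D<12$. Design A therefore has eight times less dephasing than either attenuator and at least 1.8 times the signal.

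The residual population falls as well. Neglecting $\chi$, we have $\bar n_{\rm th}/\bar n_{\rm c}=g^2q_2/(q_1q_2-q_0)=0.022$, compared with 1/7 and 1/9.

Design B uses the dispersive shift of Ref. [6], and design C the pulse length of Ref. [7]. In all three designs, part of the signal arrives after the pulse, and the slow pole delivers about 96% of it by $1.5\tau$. If a single-mode readout were allowed to drive throughout this longer window, the gains would be smaller by a factor of about 1.5.

## IV. Thermal photon dephasing limit

We now prove Eq. (3) for every network of the form (4) and every drive satisfying Eq. (2). Multiplying the two expressions for $\Delta b$ in Eq. (5) gives, at each frequency,

$$(\Delta b)^2=i\chi\,\Delta S_{11}\,\alpha_+\alpha_-.\tag{12}$$

By Eq. (7), $\int_\omega|\Delta S_{11}|^2\le2\Lambda$. The Cauchy–Schwarz inequality and Parseval's theorem then give

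$$D=\chi\int_\omega|\Delta S_{11}|\,|\alpha_+\alpha_-|\ \le\ \chi\sqrt{2\Lambda}\;\|\alpha_+*\alpha_-\|_2,\tag{13}$$

where $*$ is convolution in time.

Put $f_\pm=|\alpha_\pm(t)|/\sqrt N$ and $h=f_+*f_-$. Then $0\le f_\pm\le1$, $\int f_\pm\le T$, and $|\alpha_+*\alpha_-|\le Nh$. Riesz's inequality [17] states that, for nonnegative functions, $\int h\,(f_+*f_-)$ does not decrease when each function is replaced by its symmetric decreasing rearrangement, denoted by $\sharp$.

After rearrangement, each $f_\pm^\sharp$ is integrated against a symmetric decreasing weight. Replacing it by the indicator $I$ of $[-T/2,T/2]$ therefore cannot decrease the integral. Thus

$$\|h\|_2^2\le\int h^\sharp\,(I*I)\le\|h\|_2\,\|I*I\|_2,\qquad\|I*I\|_2^2=\tfrac23T^3.$$

Substitution in Eq. (13) gives $D^2\le\frac43\chi^2N^2T^3\Lambda$, which is Eq. (3). The argument assumes nothing about the size of $\chi$, the number of modes, or the time at which the signal is collected. Additional warm ports only add dephasing.

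Next we show that the constant is sharp for any given $\chi$ and $T$. Equality in Eq. (13) calls for a rectangular impulse response, which we obtain from a comb, as in impedance-matched quantum memories [18]. Replace the filter by $2M+1$ modes at detunings $2\pi m/T$, with $|m|\le M$. Couple each mode to the line at rate $\kappa_{\rm f}=4/T$, and couple only the central one to the attenuator. For the comb alone, the response from the central mode to the line is

$$v_M=\frac{\sqrt{\kappa_{\rm f}}}{z(1+Y_M)},\qquad Y_M=\frac2T\sum_{|m|\le M}\frac1{z+2\pi im/T}.$$

As $M\to\infty$, $Y_M\to\coth(zT/2)$, and so

$$v_M\to\frac{1-e^{-zT}}{z\sqrt T}.\tag{14}$$

This is the transform of a rectangle of length $T$.

The convergence is dominated. On the frequency axis $Y_M$ is imaginary, so $|v_M|\le\sqrt{\kappa_{\rm f}}/|\omega|$. For $|\omega|\le\pi/2T$, we also have $zY_M\ge\omega\cot(\omega T/2)\ge\pi/2T$, which bounds $v_M$ near zero.

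Fix $M$, and let $F(z)$ be the response of the central comb mode to a force on itself. The comb has no undamped mode, because its frequencies are distinct and every mode couples to the line. Hence $F$ and $zF$ are analytic and bounded in some half-plane $\mathrm{Re}\,z\ge-\gamma$ with $\gamma>0$. For the full chain, the line and attenuator components of $\mathbf u_s$ are

$$-\frac{Jg\,v_M}{d_s}\quad\text{and}\quad-\frac{iJ\sqrt{\kappa_{\rm i}}}{d_s},\qquad d_s=\Big(z+\frac{is\chi}2\Big)\Big(z+\frac{\kappa_{\rm i}}2+g^2F\Big)+J^2.$$

Choose $\kappa_{\rm i}=2J$, $g=\theta J$ and $J=1/(\theta^3T)$, and let $\theta\to0$. With $\zeta=z/J$,

$$\frac{d_s}{J^2}=1+\zeta+\zeta^2+\frac{is\chi(1+\zeta)}{2J}+\theta^2\Big(z+\frac{is\chi}2\Big)F=(1+\zeta+\zeta^2)\,[1+O(\theta^2)].$$

This holds uniformly for $\mathrm{Re}\,z\ge-\gamma$, since the zeros of $1+\zeta+\zeta^2$ lie at $\mathrm{Re}\,z=-J/2$. It also holds for $d_0$, the value of $d_s$ at $\chi=0$.

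Now let $\varphi$ be smooth and supported inside $(0,T)$, with $0\le\varphi\le1$. Drive the attenuator mode with the force $iAd_0\varphi/J$, so that

$$\alpha_s=A\,\frac{d_0}{d_s}\,\varphi=A\,[1+O(\theta^2)]\,\varphi.$$

Inverting the transform along $\mathrm{Re}\,z=-\gamma$ gives $|\alpha_s(t)-A\varphi(t)|\le O(\theta^2)Ae^{-\gamma t}$. For small $\theta$, Eq. (2) therefore holds with duration $T$ and $N=A^2[1+O(\theta^2)]$.

The squared attenuator component of $\mathbf u_s$ is $O(1/J)=O(\theta^3)$ uniformly, so it contributes only $O(\theta^5)$ to $\Lambda$. Equations (5) and (7) then give

$$\Lambda=\tfrac12\chi^2\theta^4\Big[\int_\omega|v_M|^4+o(1)\Big],\qquad D=\chi^2\theta^2N\Big[\int_\omega|v_M|^2|\varphi|^2+o(1)\Big].$$

Any prescribed $D$ is reached by scaling $A$, and $N$ grows as $\theta\to0$. In this limit,

$$\frac{\Lambda\chi^2N^2}{D^2}\to\frac{\int_\omega|v_M|^4}{2\big(\int_\omega|v_M|^2|\varphi|^2\big)^2}.\tag{15}$$

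Finally, let $\varphi$ tend to the unit rectangle and $M\to\infty$. By Eq. (14), the integrals in the numerator and denominator tend to $2T/3$ and $2T^2/3$. The ratio is $3/(4T^3)$, which proves sharpness.

The case $M=0$ is the three-cavity device of Sec. II. The two integrals are then $T/2$ and $(1+e^{-2})T^2/2$, and the ratio is $0.776/T^3$. Adding further cavities can therefore improve its limiting performance by less than 3.5%.

## V. Protection with opposite dispersive shifts

The proof above uses the fact that the qubit couples to a single mode combination. This assumption cannot be dropped. Consider two degenerate cavities with the interaction

$$\tfrac\chi2\sigma_z(a_1^\dagger a_1-a_2^\dagger a_2)=\tfrac\chi2\sigma_z(a^\dagger c+c^\dagger a),\qquad a,c=\frac{a_1\pm a_2}{\sqrt2}.$$

Opposite shifts were considered for squeezed-light readout in Ref. [19]. They also arise when a qubit is stored as one excitation in either of two transmons, each with its own cavity.

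Couple $a$ to the line at rate $\kappa$. Damp $c$ into a cold attenuator at rate $\kappa_{\rm i}$, and drive $c$. The determinant of the equations of motion,

$$P=(z+\kappa/2)(z+\kappa_{\rm i}/2)+\chi^2/4,$$

does not depend on $s$. Neither does the reflection of line noise. Only its transmission into the attenuator changes sign, with $|\Delta S_{21}|=\chi\sqrt{\kappa\kappa_{\rm i}}/|P|$. The second form of Eq. (7) holds for any finite-rank coupling by the same derivation, and it gives

$$\Lambda=\frac{2\chi^2\kappa\kappa_{\rm i}}{(\kappa+\kappa_{\rm i})(\kappa\kappa_{\rm i}+\chi^2)}<\frac{2\chi^2}{\kappa_{\rm i}}.\tag{16}$$

The driven amplitude of $c$ is also independent of $s$, so no signal is lost in the attenuator. Choose this amplitude to be $A\varphi(t)$. Then

$$a=-\frac{is\chi}{2}\,\frac{A\varphi}{z+\kappa/2},\qquad D=\chi^2\kappa A^2\int_\omega\frac{|\varphi|^2}{\omega^2+\kappa^2/4}.$$

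Neither the cavity fields nor $D$ depends on $\kappa_{\rm i}$. Increasing $\kappa_{\rm i}$ thus sends $\Lambda$ to zero at fixed signal, photon number and duration, at the cost of drive power. This static scheme combines the cancellation of $\chi$ [8] with conditional-displacement readout [20].

## VI. Discussion

These results have two consequences. First, the conflict between isolation and readout found in Ref. [4] can be relieved with static linear hardware. The single-mode trade-off (8) exceeds the true limit by the factor $\chi^2NT^2/(3D)$, which grows without bound. The calculated gains in Table I exceed the noise-tolerance factors of Refs. [5, 6]. Those factors were measured, however, and with shorter pulses than ours. At a 10 µs pulse length, design C gives 34 dB without a control line, comparable to the 32 dB of the switch in Ref. [7].

Second, Eq. (3) settles how far such hardware can go. Trading a smaller dispersive shift for more photons is a known strategy [5, 20], and the dark mode applies it to an existing transmon–cavity system. The bound shows that this strategy is within a few percent of the best passive one at large $N$. For much shorter pulses, a switch remains far better. Passing the limit requires leaving the model (4), through nonreciprocity, nonlinearity, time dependence, a nonclassical probe, or a second qubit coupling as in Sec. V.

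Several points remain for experiment. We have assumed a linear dispersive interaction with constant $\chi$, and lossless superconducting cavities. The filter holds about $N/w$ photons and needs a drive with overshoots at its edges, which adds to the load on the amplifier.

We have also assumed that the attenuator is cold. Applied to its bath, Eq. (7) gives a sensitivity of roughly $\chi^2/\kappa_{\rm i}\approx3\times10^5$ s⁻¹ for designs A and C. With $\bar n_{\rm c}=10^{-3}$ at 7.6 GHz, this contribution stays below that of the line if the attenuator is colder than about 35 mK and 21 mK, respectively. The attenuator block of Ref. [4] was measured at 15 mK, so the noise-injection method used there could test Eq. (9) directly.
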